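# A Green operator algorithm with polynomial running time for bosons with many-body potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a quantum Monte Carlo algorithm for lattice bosons that has no time-step error, works at fixed particle number on any graph, and measures $n$-body Green functions. We prove that its cost is polynomial in the system size and the inverse temperature. The potential energy may have any range and any body order. For hard-core bosons we require only that the interaction between two modes, in every background, be at most twice the hopping between them. The constant 2 is optimal: with any larger constant, every randomized algorithm needs exponentially many evaluations of the potential. For local terms with independent couplings we obtain a dichotomy. Either the algorithm applies, or the ground-state energy is StoqMA-complete.

## I. Introduction

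Rousseau's Stochastic Green Function (SGF) algorithm [1] samples a sign-free lattice Hamiltonian by inserting a "Green operator" into the imaginary-time evolution. It is exact, works in the canonical ensemble in any dimension, and gives $n$-body Green functions. Directed and global updates were added later [2], and the permutation matrix representation provides another general scheme [3]. None of these methods comes with a polynomial bound on the time needed to converge. No such bound is expected for all sign-free Hamiltonians, since their ground-state problem is complete for StoqMA, a class that contains NP [4].

Here we prove such a bound for a Green operator algorithm, under one inequality between the potential and the hopping. We then show that this inequality cannot be relaxed. Section II states the results and compares them with earlier work. Section III constructs and analyzes the algorithm, and Section IV determines its range.

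## II. Motivations

Consider $L\ge2$ hard-core modes. A basis state is the set $S$ of occupied modes, and we write $S+k$ for $S\cup\{k\}$. The Hamiltonian is

$$\hat H=\hat V-\sum_{k<l}t_{kl}\hat X_{kl},\qquad \hat X_{kl}=b_k^\dagger b_l+b_l^\dagger b_k,\qquad t_{kl}\ge0. \tag{1}$$

The operator $\hat V$ is diagonal. Its values $V(S)$ are supplied by a subroutine, together with a bound $\Lambda\ge\max|V|+\sum_{k<l}t_{kl}$. Arithmetic operations, random numbers and evaluations of $V$ have unit cost.

The interaction between two modes $k,l\notin S$ in the background $S$ is

$$W_{kl}(S)=V(S+k+l)-V(S+k)-V(S+l)+V(S). \tag{2}$$

Our hypothesis is

$$|W_{kl}(S)|\le2t_{kl}\qquad\text{for all }k,l,S. \tag{3}$$

On-site disorder is unrestricted. As an example, take the triangular lattice with hopping $t$, nearest-neighbor interaction $V_2$, and a three-body interaction $V_3$ on each elementary triangle. Then (3) reads $|V_2|\le2t$ and $|V_2+2V_3|\le2t$. A nonlocal example is $\hat V=f(\sum_kc_k\hat n_k)$, which is allowed whenever $|c_kc_l|\sup|f''|\le2t_{kl}$.

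Let $Z_N=\mathrm{Tr}_N\,e^{-\beta\hat H}$ be the $N$-particle partition function. An $n$-body Green function is the canonical average of

$$\hat O=\prod_{r=1}^n b_{i_r}^\dagger b_{j_r}, \tag{4}$$

where the $2n$ indices are distinct.

**Theorem 1.** Assume (3). For every $N$, $\beta>0$ and $0<\varepsilon<1$, a randomized algorithm does the following:

- (a) It returns $Z_N$ within a factor $1\pm\varepsilon$, with probability at least $3/4$.
- (b) It returns $\langle\hat O\rangle_N$ within $\pm\varepsilon$, with probability at least $3/4$.
- (c) It samples the canonical distribution of $S$ within total variation distance $\varepsilon$.

The cost is polynomial in $L$, $\beta\Lambda$ and $1/\varepsilon$, and for (b) also in $2^n$.

**Theorem 2.** Let $0<\delta\le1$, and replace $2t_{kl}$ by $2(1+\delta)t_{kl}$ in (3). Any randomized algorithm that estimates $Z_N$ within a factor $e^{L/2}$, with probability $3/4$, needs at least $\frac12e^{\delta^2L/512}$ evaluations of $V$. This holds already for $L$ even, $t_{kl}=1/L$, $\Lambda=L$ and $\beta=16/\delta$.

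To include several species, give each mode a positive integer charge from a fixed finite set, such as 1 for atoms and 2 for molecules. We consider two kinds of charge-conserving terms, each acting on a fixed number of modes:

- A *block* is an operator of the form (1) with rational entries.
- An *exchange* is $-(B+B^\dagger)$, where $B$ is a non-diagonal product of factors $b^\dagger$, $b$, $\hat n$ or $1-\hat n$, one on each of at least three modes.

Exchanges include ring exchange, pair hopping, correlated hopping and molecule formation. Given a finite set $\mathcal S$ of terms, an $\mathcal S$-Hamiltonian is a nonnegative combination of these terms, placed on any modes with the right charges. It may also contain arbitrary on-site energies, and hopping as in (1) between modes of equal charge. All coefficients are polynomially bounded.

**Theorem 3.** If $\mathcal S$ contains only blocks that satisfy (3), the partition function and ground-state energy at fixed total charge can be approximated in randomized polynomial time. In every other case, estimating that ground-state energy to inverse polynomial precision is StoqMA-complete.

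The closest earlier guarantees for spins and hard-core bosons concern two-body interactions. XY models were treated in Ref. [5]. Chen and Liu [6], and separately Ref. [7], recently gave approximate counting algorithms for common bases of two matroids. The log-concave version in Ref. [6] covers six-vertex models and Heisenberg ferromagnets. Combined with a Trotter splitting into two-site gates, it gives the two-body case of (3) in the grand-canonical ensemble. Jiang [9] studied the Lorentzian property of such gates, and Ref. [8] extended the approach of Ref. [6] to fermions.

A splitting into two-site gates cannot produce a many-body potential. The Lee–Yang property does not help either: Wei [10] showed that it excludes interactions on three or more sites when required at all imaginary times. We therefore work with the full propagator. Lemma 1 below shows that it is Lorentzian under (3), and Lemma 4 gives access to the canonical ensemble. To our knowledge both lemmas, and the three theorems in this generality, are new.

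The transport construction in Lemma 2 follows the strategy of Ref. [7], and we claim no novelty for it. Two-body hardness results and mediator gadgets of the kind used for Theorem 3 appear in Refs. [4,11].

## III. The algorithm

### A. The partition function and the Green operator

We first leave the particle number free. Set $\mu_*=2\beta\Lambda+L+1$, choose $|\mu|\le\mu_*$, and define

$$\hat H_\mu=\beta\hat H-\mu\hat N-(\beta\Lambda+\mu_*L). \tag{5}$$

This Hamiltonian again satisfies (3). The matrix $-\hat H_\mu$ has nonnegative entries, and its norm is at most $\Gamma=\lceil2(\beta\Lambda+\mu_*L)\rceil$.

Put $M=2\Gamma L^4$ and $K=e^{-\theta\hat H_\mu/M}$, where $0\le\theta\le1$ is used for equilibration. To measure (4) we use the Green operator

$$\hat{\mathcal G}=\prod_{r=1}^n\big(1+b_{i_r}^\dagger b_{j_r}\big),\qquad \|\hat{\mathcal G}\|\le\gamma:=2^n. \tag{6}$$

For $n=0$ it is the identity. We expand $\mathrm{Tr}\,\hat{\mathcal G}K^M$ as a cyclic product of the kernels $K_0=\hat{\mathcal G}$ and $K_1=\dots=K_M=K$.

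To a number-conserving kernel we associate the homogeneous polynomial

$$\Phi_K(x,y)=\sum_{S,S'}K(S',S)\prod_{k\notin S}x_k\prod_{k\in S'}y_k. \tag{7}$$

The weights of the simulation are the coefficients of

$$F=\prod_{j=0}^M\Phi_{K_j}\big(x^{(j-1)},y^{(j)}\big),\qquad x^{(-1)}=x^{(M)}. \tag{8}$$

For a set $A$ of variables, $F(A)$ denotes the coefficient of their product. Call each pair $\{x_k^{(j)},y_k^{(j)}\}$ a *slot*, and number the slots from 1 to $m=L(M+1)$.

A set with exactly one variable from each slot is *closed*. It describes a periodic sequence of states $S_0,\dots,S_M$, in which $y$ marks an occupied mode and $x$ an empty one. Its weight is $\mathcal G(S_0,S_M)\prod_{j\ge1}K(S_j,S_{j-1})$. The closed sets form $\Omega_0$. Their total weight is $\mathcal Z_0=\mathrm{Tr}\,\hat{\mathcal G}K^M$, and their normalized law is $\pi$.

For $s\ne i$, let $\Omega_{si}$ consist of the sets with slot $s$ empty, slot $i$ full, and one variable in every other slot. An empty slot inserts $b^\dagger$ into the trace and a full slot inserts $b$. Hölder's inequality for traces, and the entrywise bound $\hat{\mathcal G}\ge1$, give for the total weights

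$$\mathcal Z_{si}\le\gamma\,\mathrm{Tr}K^M,\qquad \mathrm{Tr}K^M\le\mathcal Z_0\le\gamma\,\mathrm{Tr}K^M. \tag{9}$$

The configuration space $\Omega$ is the union of $\Omega_0$ and all $\Omega_{si}$. Its total weight is at most $\gamma m^2\mathcal Z_0$.

### B. The update scheme

We use a worm update [12]. From a configuration $A$ of positive weight:

- With probability $1/2$, do nothing.
- Otherwise choose uniformly one variable in $A$ and one outside $A$, and swap them to obtain $A'$.
- If $A'\in\Omega$, accept it with probability $\min(1,F(A')/F(A))$.

The transition probabilities obey $F(A)P(A,A')=\min(F(A),F(A'))/2m^2$, so detailed balance holds.

Each factor of (8) is homogeneous. A move can therefore be accepted only if both variables belong to the same factor. The acceptance test is then

$$u\,K_j(e)<K_j(e'), \tag{10}$$

where $u$ is uniform in $[0,1]$ and $e,e'$ label two matrix elements. We sum the Taylor series of these two elements until the outcome of (10) is certain, as in the series method [13]. The chain thus uses the exact propagator.

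### C. Efficiency

#### 1. The propagator is Lorentzian

We use the following results of Brändén and Huh [14].

- A homogeneous polynomial is *strictly Lorentzian* if all its coefficients are positive and every quadratic partial derivative has signature $(+,-,\dots,-)$. Limits of such polynomials are called *Lorentzian*.
- Products of Lorentzian polynomials are Lorentzian, and so are their derivatives along nonnegative vectors.
- A quadratic with nonnegative coefficients is Lorentzian if and only if it has at most one positive eigenvalue.
- Let $F$ be multiaffine and homogeneous of degree $r$, with $F(A)>0$ for all $r$-sets. It is Lorentzian if and only if each matrix $Q^A$ defined below has at most one positive eigenvalue.

For $|A|=r-2$, the matrix $Q^A$ is indexed by the variables outside $A$. It has zero diagonal and off-diagonal entries $Q^A_{ab}=F(A+a+b)$.

Call a multiaffine $F$ *interior* if it is positive on all $r$-sets and the second largest eigenvalue of every $Q^A$ is negative. Every multiaffine Lorentzian polynomial is a limit of interior ones. Indeed, approximate it by a strictly Lorentzian polynomial and keep the multiaffine part. Each $Q^A$ is then a principal submatrix of a matrix of signature $(+,-,\dots,-)$, with its positive diagonal removed. Neither operation raises the second eigenvalue.

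**Lemma 1.** If $\hat H$ satisfies (3), then $\Phi_{\exp(-\tau\hat H)}$ is Lorentzian for all $\tau\ge0$.

*Proof.* We use a maximum principle in the style of Ref. [15]. Regard the $2L$ variables as hard-core modes, with $\hat H$ acting on the $y$ modes. The coefficient vector obeys $\dot F=-\hat HF$ and starts from the Lorentzian polynomial $\prod_k(x_k+y_k)$.

By taking limits, we may replace the initial polynomial by an interior one and add a small positive hopping between all pairs of the $2L$ modes. Then $|W_{ab}|<2t_{ab}$ for every pair. The coefficients stay positive under the evolution.

Suppose that $F$ first fails to be interior at time $\tau_*$. At that time every $Q^A$ has at most one positive eigenvalue, and some $Q=Q^A$ has a vector $v\ne0$ with $Qv=0$. We compute $v^T\dot Qv$ from

$$\dot Q_{ab}=-V(A+a+b)\,Q_{ab}+\sum_{k\in A+a+b}\ \sum_{l\notin A+a+b}t_{kl}\,F(A+a+b-k+l).$$

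*Potential.* Write $V(A+a+b)=V(A+a)+V(A+b)-V(A)+W_{ab}(A)$. The first three terms drop out because $Qv=0$. What remains is $-\sum_{a\ne b}W_{ab}Q_{ab}v_av_b$.

*Hops with $k=a$ or $k=b$.* These give

$$2\sum_{a\ne l}t_{al}v_a\big[(Qv)_l-Q_{la}v_a\big]=-\sum_{a\ne b}t_{ab}Q_{ab}(v_a^2+v_b^2).$$

*Hops with $k\in A$.* A pair $(k,l)$ gives $t_{kl}\,v'^TQ'v'$. Here $Q'=Q^{A-k+l}$, and $v'$ is $v$ with the component $l$ deleted and $v'_k=0$. We have $(Q'v')_k=(Qv)_l=0$, so $v'$ is $Q'$-orthogonal to the unit vector $e_k$.

If $v'^TQ'v'$ were positive, $Q'$ would be negative semidefinite on the $Q'$-orthogonal complement of $v'$. Since $Q'_{kk}=0$, this would force $Q'e_k=0$, contradicting the positivity of the coefficients. These terms are therefore nonpositive.

Adding the three parts gives

$$v^T\dot Qv\le-\sum_{a\ne b}Q_{ab}\big[t_{ab}(v_a^2+v_b^2)+W_{ab}(A)v_av_b\big]<0. \tag{11}$$

Now restrict $Q$, at time $\tau_*-\epsilon$, to the plane spanned by $v$ and the top eigenvector at time $\tau_*$. Its diagonal entries are $c\epsilon+O(\epsilon^2)$ and $\lambda+O(\epsilon)$ with $c,\lambda>0$. Its off-diagonal entry is $O(\epsilon)$. The restriction is positive definite for small $\epsilon$, so $Q$ had two positive eigenvalues before $\tau_*$. This is a contradiction. ∎

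Each factor $1+b_i^\dagger b_j$ of the Green operator has the polynomial

$$(x_i+y_i)(x_j+y_j)+x_iy_i=\big(\tfrac{x_i+y_i}2+x_j+y_j\big)^2-(x_j+y_j)^2-\tfrac14(x_i-y_i)^2,$$

which is Lorentzian. The remaining modes contribute factors $x_k+y_k$. Hence the whole product (8) is Lorentzian.

#### 2. A transport inequality

Let $F$ be any multiaffine Lorentzian polynomial of degree $m$ on $m$ slots $\{x_i,y_i\}$. Fix a slot $s$, and a choice $\sigma$ of one variable in each earlier slot. The choices $\xi$ of one variable in each later slot form a cube.

Let $P_0$ and $P_1$ be the total weights of the closed sets that extend $\sigma$ with $x_s$ and with $y_s$. Assume both are positive, and let $E_0,E_1$ be the corresponding averages.

An edge of the cube in direction $i>s$ is identified with the set $e\in\Omega_{si}$ that contains $\sigma$ and both endpoints. We write $e\parallel i$, and $\nabla_eg$ for the value of $g$ at the $x_i$ end minus its value at the $y_i$ end. Finally, $C_i$ is the total weight of the sets in $\Omega_{is}$ that extend $\sigma$.

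**Lemma 2.** For every function $g(\xi)$,

$$|E_1g-E_0g|\le\sum_{i>s}\Big[\frac{C_i}{P_0P_1}\sum_{e\parallel i}F(e)(\nabla_eg)^2\Big]^{1/2}. \tag{12}$$

*Proof.* By continuity we may take $F$ interior. Write $F[u_1,\dots,u_m]=\partial_{u_1}\cdots\partial_{u_m}F$. This symmetric multilinear form vanishes when a variable is repeated. Put $z_i=x_i+y_i$.

Consider the binary tree whose nodes $\rho$ are the choices in slots $s+1,\dots,j$. For $i>j$ define

$$B_{\rho,i}[u,v]=F\big[\sigma,\rho,u,v,(z_r)_{r>j,\,r\ne i}\big].$$

This form has at most one positive eigenvalue. We attach to each node a vector $h_\rho$ that is *balanced*, meaning $F[\sigma,\rho,h_\rho,z_{j+1},\dots,z_m]=0$. At the root we take $h=y_s/P_1-x_s/P_0$.

At a node $\rho$, set $i=j+1$, $B=B_{\rho,i}$, $h=h_\rho$, and

$$b_\rho=B[x_i,y_i]>0,\qquad c_\rho=B[h,x_i]/b_\rho=-B[h,y_i]/b_\rho.$$

Give the child $x_i$ the vector $h-c_\rho y_i$ and the child $y_i$ the vector $h+c_\rho x_i$. Both are balanced.

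Let $\nu_\rho=\sum_{\xi\supset\rho}F[\sigma,\xi,h_\rho]\,g(\xi)$. It equals $E_1g-E_0g$ at the root and vanishes at the leaves, by balance. It exceeds the sum of its values at the two children by $c_\rho\sum_eF(e)\nabla_eg$, summed over the edges $e\parallel i$ below $\rho$. These edges have total weight $b_\rho$. The Cauchy–Schwarz inequality gives

$$|E_1g-E_0g|\le\sum_{i>s}\Big[\sum_{\rho}c_\rho^2b_\rho\Big]^{1/2}\Big[\sum_{e\parallel i}F(e)(\nabla_eg)^2\Big]^{1/2}, \tag{13}$$

where $\rho$ runs over the nodes with $j=i-1$.

The vector $u=h+c_\rho(x_i-y_i)$ is $B$-orthogonal to $z_i$, and $B[z_i,z_i]=2b_\rho>0$. Therefore

$$0\ge B[u,u]=B[h,h]+2c_\rho^2b_\rho. \tag{14}$$

It remains to sum $B_{\rho,i}[h_\rho,h_\rho]$ over a level of the tree. This sum is unchanged when we branch on a slot $r<i$. Indeed, if $D$ is the trilinear form obtained by fixing the other arguments, then

$$D[x_r,h-cy_r,h-cy_r]+D[y_r,h+cx_r,h+cx_r]=D[z_r,h,h].$$

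The terms linear in $c$ cancel, and the terms quadratic in $c$ repeat a variable. The sum thus equals its value at the root, which is $-2C_i/P_0P_1$. By (14), $\sum_\rho c_\rho^2b_\rho\le C_i/P_0P_1$, and (13) gives (12). ∎

#### 3. Convergence

Revealing the slots one at a time decomposes the variance as

$$\mathcal Z_0\,\mathrm{Var}_\pi f=\sum_{s=1}^m\sum_\sigma\kappa_\sigma\,(E_1f-E_0f)^2,\qquad \kappa_\sigma=\frac{P_0P_1}{P_0+P_1}. \tag{15}$$

Terms with $P_0P_1=0$ are omitted. Define

$$\mathcal E(f)=\sum_{\{A,A'\}}\min(F(A),F(A'))\,[f(A)-f(A')]^2,$$

where the sum runs over unordered pairs in $\Omega$ that differ by one swap.

**Lemma 3.** For the weights (8) and every $f:\Omega\to[0,1]$,

$$\mathrm{Var}_\pi f\le m^2\sqrt{\gamma\,\mathcal E(f)/\mathcal Z_0}. \tag{16}$$

*Proof.* Fix $s$. Let $U$ range over the sets with slot $s$ empty and one variable in every other slot. Adding any variable to $U$ gives an element of $\Omega$, and any two such extensions differ by one swap. Let $g(U)$ be the value of $f$ at a heaviest extension. A pair of extensions determines $U$, so

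$$\sum_U\sum_{A\supset U}F(A)\,[f(A)-g(U)]^2\le\mathcal E(f). \tag{17}$$

For fixed $\sigma$, $g$ is a function on the cube. Since $|E_1f-E_0f|\le1$,

$$(E_1f-E_0f)^2\le E_0|f-g|+E_1|f-g|+|E_1g-E_0g|.$$

Multiply by $\kappa_\sigma$ and sum over $\sigma$. By $\kappa_\sigma\le\min(P_0,P_1)$, Cauchy–Schwarz and (17), the first two terms contribute at most $\sqrt{\mathcal Z_0\mathcal E(f)}$ together.

For the third term, use Lemma 2 and $\kappa_\sigma\le\frac12\sqrt{P_0P_1}$. By (9), $\sum_\sigma C_i\le\gamma\mathcal Z_0$. Comparing both ends of each edge with $f(e)$, Eq. (17) gives

$$\sum_\sigma\sum_{e\parallel i}F(e)(\nabla_eg)^2\le2\mathcal E(f).$$

The third term therefore contributes at most $(m-1)\sqrt{\gamma\mathcal Z_0\mathcal E(f)/2}$. The total for one $s$ is at most $m\sqrt{\gamma\mathcal Z_0\mathcal E(f)}$. Summing over $s$ in (15) proves (16). ∎

Now observe the chain only when it is in $\Omega_0$, and call the passage from one such visit to the next a *cycle*. The observed chain $\bar P$ is reversible for $\pi$. It stays in place with probability at least $1/2$, so its spectrum lies in $[0,1]$.

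Given $f:\Omega_0\to[0,1]$, let $\hat f(A)$ be the expected value of $f$ at the first closed set reached from $A$. Put $\hat f=0$ where $F=0$ or where no closed set can be reached. Since $\hat f$ is harmonic outside $\Omega_0$, Lemma 3 yields

$$\langle f,(1-\bar P)f\rangle_\pi=\frac{\mathcal E(\hat f)}{2m^2\mathcal Z_0}\ge\frac{(\mathrm{Var}_\pi f)^2}{2\gamma m^6}.$$

Suppose the initial law is at most $w\pi$. Let $wf_j$ be its density relative to $\pi$ after $j$ cycles, and put $v_j=\mathrm{Var}_\pi f_j$. Then $0\le f_j\le1$ and

$$v_j-v_{j+1}=\langle f_j,(1-\bar P^2)f_j\rangle_\pi\ge\langle f_j,(1-\bar P)f_j\rangle_\pi\ge\frac{v_j^2}{2\gamma m^6}.$$

Hence $v_j\le2\gamma m^6/j$. The total variation distance to $\pi$ is at most $\frac w2\sqrt{v_j}$, which is at most $\eta$ after

$$j=\lceil w^2\gamma m^6/\eta^2\rceil \tag{18}$$

cycles.

#### 4. Cost of the exact weights

A cycle started from $\pi$ visits $A$ at most $F(A)/\mathcal Z_0$ times on average. It therefore contains at most $\gamma m^2$ updates on average. We must also pay for the tests (10) that involve $K$.

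The exponent of $K$ has nonnegative entries and norm at most $\lambda_0=1/2L^4$. Its $q$th power connects $S$ to $S'$ only if $q\ge\ell:=|S'\setminus S|$. After Taylor order $d$, the remainder of $K(S',S)$ thus lies between $0$ and

$$R_d(S',S)=2\lambda_0^{\max(d+1,\ell)}$$

for $|S'|=|S|$. We set $R_d=0$ for $|S'|\ne|S|$. At most $(L^2/4)^\ell$ states lie at distance $\ell$ from $S$. The row sums of the symmetric matrix $R_d$ then give $\|R_d\|\le3(2L^2)^{-d-1}$.

The test (10) is undecided at order $d$ only if $|K(e')-uK(e)|\le R_d(e)+R_d(e')$. This has probability at most $2[R_d(e)+R_d(e')]/K(e)$.

Let $F^{j,d}$ be the weight (8) with $K_j$ replaced by $R_d$. Multiply the last probability by $F(A)/\mathcal Z_0$ and by the proposal probability, and sum over all moves. The expected number of tests per cycle that are undecided at order $d$ is at most

$$\frac2{\mathcal Z_0}\sum_{j=1}^M\sum_{A\in\Omega}F^{j,d}(A)\le2Mm^2\gamma\,\|K^{-1}R_d\|\le12\gamma Mm^2(2L^2)^{-d-1}.$$

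Here we wrote $R_d=K(K^{-1}R_d)$ and used Hölder's inequality as in (9).

Order $d+1$ is computed by enumerating paths, in $O((d+2)L^{2d+2})$ steps. The sum over $d$ converges, so a cycle costs $O(\gamma Mm^2)$ steps on average. From an initial law at most $w\pi$, this bound is multiplied by $w$.

#### 5. Equilibration

Start with $\hat{\mathcal G}=1$ and $\theta=0$, where $\pi$ is uniform on constant paths. Raise $\theta$ to 1 in steps of $1/2\Gamma$, and then switch on (6). At each stage the closed weights do not decrease, and their sum grows by a factor of at most $w=2\gamma$. The preceding equilibrium law is therefore at most $w$ times the new one.

Run (18) cycles at each stage. Abort a stage if its work exceeds $1/\eta$ times the above bound on its expectation. Started from the exact preceding law, a stage has error at most $2\eta$, and these errors add over the $2\Gamma+1$ stages. We can thus sample $\pi$ to any total variation accuracy, at a cost polynomial in $L$, $\Gamma$, $\gamma$ and the inverse accuracy.

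### D. The canonical ensemble

Let $p_\mu$ be the distribution of the particle number in the state proportional to $e^{-\hat H_\mu}$. Selecting samples with a prescribed $N$ would fail if $p_\mu(N)$ were exponentially small for every $\mu$, as can happen at a first-order transition. Condition (3) excludes this.

**Lemma 4.** Under (3), for all $\mu$ and $N$,

$$p_\mu(\hat N\ge N)\;p_\mu(\hat N<N)\le L^3\,p_\mu(N). \tag{19}$$

*Proof.* Apply (15) and Lemma 2 to the single polynomial $\Phi_K$ with $K=e^{-\hat H_\mu}$. Its slots are the $L$ modes and its closed weights are $K(S,S)$. Take $f=\mathbf 1[|S|\ge N]$, whose variance is the left side of (19).

Fix $s$ and $\sigma$, and let $a_0,a_1$ be the probabilities of $|S|=N$ under $E_0,E_1$. Let $g$ indicate that at least $N$ modes other than $s$ are occupied. Then $E_0f=E_0g$ and $E_1f=E_1g+a_1$.

For an edge $e\parallel i$, let $R$ be the occupied modes other than $s$ and $i$. We have $(\nabla_eg)^2=\mathbf 1[|R|+1=N]$. Because $K$ is positive definite,

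$$F(e)=K(R+i,R+s)\le\sqrt{K(R+i,R+i)\,K(R+s,R+s)}.$$

The two diagonal elements are terms of $P_0$ and $P_1$, and both have $|R|+1$ particles. Cauchy–Schwarz gives

$$\sum_{e\parallel i}F(e)(\nabla_eg)^2\le\sqrt{P_0a_0P_1a_1},\qquad C_i=\sum_RK(R+s,R+i)\le\sqrt{P_0P_1}.$$

By Lemma 2,

$$|E_1f-E_0f|\le a_1+(L-1)(a_0a_1)^{1/4}\le L\sqrt{\max(a_0,a_1)}.$$

Each term of (15) is thus at most $L^2(P_0a_0+P_1a_1)$. Summing over $\sigma$ and $s$ gives (19). ∎

The case $N=0$ is trivial, so let $N\ge1$. At $\mu=-\mu_*$ the vacuum has probability greater than $1/2$, and at $\mu=\mu_*$ so does the filled state. Some $\mu$ in between has $p_\mu(\hat N\ge N)=1/2$, and there (19) gives $p_\mu(N)\ge1/4L^3$.

Since $|\partial_\mu\ln p_\mu(N)|\le L$, a grid of spacing $1/L$ contains a point with $p_\mu(N)\ge1/11L^3$. We estimate $p_\mu(N)$ at every grid point within $1/50L^3$ and keep the best one. With high probability it satisfies

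$$p_\mu(N)\ge1/20L^3. \tag{20}$$

### E. Measuring physical quantities

Use this value of $\mu$, with $\theta=1$. For $\hat{\mathcal G}=1$, retaining the samples with $|S_0|=N$ gives the canonical distribution. By (20) only polynomially many are discarded. This proves Theorem 1(c).

With the Green operator (6), consider the samples with $|S_0|=N$. Those in which $\hat{\mathcal G}$ moves no particle have probability $a\ge1/20\gamma L^3$, by (9) and (20). Those in which it moves all $n$ particles have probability exactly $a\langle\hat O\rangle_N$. Estimating both frequencies within $\varepsilon/80\gamma L^3$ and dividing proves Theorem 1(b).

The diagonal samples and the one-body Green functions give the energy. Finally,

$$\ln Z_N(\beta)=\ln\binom LN-\int_0^\beta\langle\hat H\rangle_{N,\beta'}\,d\beta'.$$

The integrand has derivative at most $\Lambda^2$ in absolute value. A Riemann sum with $O(1+(\beta\Lambda)^2/\varepsilon)$ points, each known within $\varepsilon/4\beta$, proves Theorem 1(a). Throughout, repetition makes the failure probabilities of the individual estimates small enough. ∎

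## IV. The range of the algorithm

### A. Higher spins and soft-core bosons

Let each site $u$ carry a spin $\kappa/2$, with occupation $n_u=0,\dots,\kappa$ and hopping $-t_{uv}(S_u^+S_v^-+\mathrm{h.c.})$. Assume that $V$ is convex in each $n_u$ and that its mixed differences are bounded by $2t_{uv}$.

Represent the site by $\kappa$ hard-core modes. For every pair of them, add $J(\hat n_k+\hat n_l-2\hat n_k\hat n_l-\hat X_{kl})$, which is $J$ times one minus their swap. Let $L$ and $\Lambda$ refer to the hard-core system before this addition. For $J\ge\Lambda$, condition (3) holds within each site as well as between sites.

The added operator commutes with $\hat H$. It vanishes on the symmetric states, which represent the spins, and is at least $2J$ on their complement. The complement thus has relative weight at most $2^Le^{2\beta(\Lambda-J)}$. A polynomial value of $\beta J$ makes this negligible, so Theorem 1(a) extends to these spins.

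The matrix elements of $S_u^+/\sqrt\kappa$ are those of a soft-core creation operator, multiplied by $\sqrt{1-n_u/\kappa}$. With hopping $t_{uv}/\kappa$, the $N$-particle Hamiltonian differs from the bosonic one by $O(N^2\sum t_{uv}/\kappa)$ in norm. A polynomial $\kappa$ therefore also covers Bose–Hubbard models with convex on-site energies, continued linearly beyond $n_u=N$.

### B. Optimality of the constant 2

We prove Theorem 2. Take $N=L/2$ and $t_{kl}=1/L$. For $V=0$ the ground-state energy is $-L/4$, so $Z_N\le2^Le^{\beta L/4}$.

Choose a uniformly random set $S_*$ of size $L/2$, and define

$$D(S)=|S\cap S_*|-|S\setminus S_*|,\qquad V_*(S)=-\frac{1+\delta}L\Big[\max\Big(0,\,D(S)-\frac{\delta L}{16}\Big)\Big]^2.$$

Adding a particle changes $D$ by $\pm1$, so $|W_{kl}|\le2(1+\delta)/L$. Also,

$$V_*(S_*)=-\tfrac L4(1+\delta)(1-\delta/8)^2\le-\tfrac L4(1+\delta/2).$$

By Jensen's inequality, $Z_N\ge e^{-\beta V_*(S_*)}$. At $\beta=16/\delta$ the two partition functions differ by a factor of at least $e^{2L}/2^L>e^L$. The algorithm must therefore distinguish $V_*$ from $0$.

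For any fixed $S$, the variable $D(S)$ has mean zero. Hoeffding's inequality for sampling without replacement [16] shows that $V_*(S)\ne0$ with probability at most $e^{-\delta^2L/512}$. An algorithm that makes $q$ evaluations thus runs identically on $V_*$ and on $0$, except with probability $qe^{-\delta^2L/512}$. Success probability $3/4$ on both inputs requires this quantity to be at least $1/2$. ∎

### C. Classification of local terms

We prove Theorem 3. Condition (3) is preserved by nonnegative sums. It also forces $W_{kl}=0$ between modes of different charges, so in the first case the charges decouple. The partition function at fixed total charge is then a convolution of canonical ones, each given by Theorem 1. The ground-state energy differs from the free energy by at most $L\ln2/\beta$, so it can be estimated too.

In the second case, membership in StoqMA follows from Ref. [17], after adding a quadratic diagonal penalty that fixes the charge. For hardness we reduce from the transverse-field Ising model with arbitrary couplings and fields, which is StoqMA-complete [4].

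We use a standard perturbative reduction. Let $H_0\ge0$ have null projector $P$ and a constant gap, and let $PAP=0$. For large $\Delta$, the ground-state energy of $\Delta H_0+\sqrt\Delta A+C$ is within $\mathrm{poly}(\|A\|,\|C\|)/\sqrt\Delta$ of that of

$$H_{\rm eff}=PCP-PAH_0^{-1}AP. \tag{21}$$

To see this, subtract a polynomially bounded energy $E$. The block on the range of $1-P$ is positive, and its Schur complement equals $H_{\rm eff}-E$ up to the stated error. The argument applies in each charge sector.

Call an interaction *available* if it can be generated, with any polynomially bounded nonnegative coefficient, by a fixed number of such reductions. On-site energies and constants are always available, and we drop them. Each use of a gadget has its own ancillas, so different uses give no cross terms in (21). Write $|\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$.

**1. Repulsion between equal charges suffices.** Encode a qubit in two modes $u,u'$ using $H_0=(\hat n_u+\hat n_{u'}-1)^2$. The hopping $-\hat X_{uu'}$ acts as a transverse field. The terms $\hat n_u\hat n_v$ and $\hat n_u\hat n_{v'}$ give Ising couplings of both signs.

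**2. Any pure density coupling suffices.** Suppose $w\,\hat n\hat n$ is available between charges $q$ and $q'$, with $w\ne0$. Take modes $k,l$ of charge $q$ and ancillas $c,c'$ of charge $q'$, with

$$H_0=1-\hat X_{cc'},\qquad A=w\big[\hat n_k(\hat n_c-\tfrac12)+\hat n_l(\hat n_{c'}-\tfrac12)\big].$$

Then $A|+\rangle=\frac w2(\hat n_k-\hat n_l)|-\rangle$, so $H_{\rm eff}=-\frac{w^2}8(\hat n_k-\hat n_l)^2$. This is the repulsion needed in step 1.

**3. Any exchange suffices.** Choose a mode that $B$ flips, and two other modes $k,l$ of its support. Use on-site energies to pin all modes of the support except $k,l$ to the occupations on which $B$ acts. With $A=-(B+B^\dagger)$ we have $B^\dagger P=0$ and $PBP=0$. If $B$ flips $r\ge1$ pinned modes, then

$$H_{\rm eff}=-PB^\dagger BP/r=-\Pi_k\Pi_l/r,$$

where each $\Pi$ is $\hat n$ or $1-\hat n$. Step 2 applies.

**4. A block that violates (3).** Pin its other modes to a violating background. This makes

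$$h_{kl}=W\hat s_k\hat s_l-t\hat X_{kl},\qquad \hat s=\hat n-\tfrac12,\qquad |W|>2t,$$

available. If $t=0$, step 2 applies. Otherwise the two modes have equal charge, and we distinguish the two signs of $W$.

*Case $W>2t$.* Take $H_0=h_{cc'}+W/4+t$ on two ancillas. Its null vector is $|+\rangle$. The state $|-\rangle$ has energy $2t$, and $|00\rangle,|11\rangle$ have energy $W/2+t$. For $A=h_{kc}+h_{lc}$, Eq. (21) gives

$$H_{\rm eff}=-\frac{W^2}{4t}\hat s_k\hat s_l-\frac{2t^2}{W+2t}\hat X_{kl}.$$

The new couplings $W',t'$ satisfy $W'<0$ and $|W'|/2t'=W^2(W+2t)/16t^3>1$. This reduces the problem to the next case.

*Case $W<-2t$.* Group the modes in pairs $(k,k')$, with $H_0=h_{kk'}+|W|/4$ on each pair. The null states $|00\rangle,|11\rangle$ form a composite hard-core mode of twice the charge, whose operators we mark with a tilde. The state $|+\rangle$ has energy $|W|/2-t>0$.

Between two pairs, $h_{kl}$ gives the pure attraction $W\tilde s_1\tilde s_2$ at first order. Let $A$ be minus the sum of the four hopping operators between the pairs. It maps both $|11,00\rangle$ and $|00,11\rangle$ to $-2|+,+\rangle$, and it annihilates the other two null states. Hence

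$$H_{\rm eff}=-\frac4{|W|-2t}\big(\tilde X_{12}+\tilde n_1+\tilde n_2-2\tilde n_1\tilde n_2\big).$$

Couplings between different pairs of composites excite different composites and produce no cross terms. The repulsion in $H_{\rm eff}$ can be canceled by the first-order attraction. The composites thus have hopping, on-site energies and a pure density coupling, and step 2 applies to them. ∎

The on-site atom–molecule repulsion used as the example in Ref. [1] is also hard, once couplings may vary from site to site on an arbitrary graph. Large intraspecies repulsions impose the hard-core constraint. To let one mode interact with many others, replace it by a cluster of $r$ modes with

$$H_0=(r-1)\hat N-\sum_{k<l}\hat X_{kl}.$$

The null states are the vacuum and the uniform one-particle state, and the gap is at least 2. Each member of the cluster acts as $\hat n_k\to\tilde n/r$ and $b_k\to\tilde b/\sqrt r$. Each can therefore carry one on-site coupling, and step 2 applies.

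## V. Conclusion

We have given a Green operator algorithm that has no time-step error, works in the canonical ensemble, and converges in polynomial time for every potential satisfying $|W_{kl}|\le2t_{kl}$. The constant is optimal for general potentials. Any fixed violation by a local block, or any exchange with an independent coupling, makes the ground-state problem StoqMA-complete.

The guarantee concerns the update of Section III.B, and we make no claim about the original SGF update. The degree of the polynomial is large and has not been optimized. Green functions are obtained to additive accuracy, at polynomial cost for $n=O(\log L)$. Theorem 3 leaves open the terms in which a weak exchange is tied in a fixed ratio to hopping among the same modes.
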